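\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Density patches and relabelling]{Global regularity of two-dimensional density patches by relabelling the particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

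\begin{abstract}
Liao and Zhang proved that the two-dimensional inhomogeneous Navier--Stokes system preserves the $W^{k+2,p}$ regularity of a density patch, for every $k\geq1$ and any two positive densities. We give a short self-contained proof, which needs less of the initial velocity and covers all $p\in(2,\infty)$. The Lagrangian velocity is obtained by a contraction, so it depends smoothly on the data. Relabelling the particles along a vector field tangent to the patch is a symmetry of the equations, so tangential derivatives of the solution are derivatives with respect to the data. One linear estimate, in which $k$ does not appear, then replaces all the higher order commutator and energy estimates.
\end{abstract}
\maketitle

\section{Introduction}

A viscous incompressible fluid of variable density which fills the plane is governed by
\begin{equation}\label{INS}
\left\{\begin{array}{l}
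\p_t\rho+\dive(\rho v)=0,\qquad (t,x)\in\R^+\times\R^2,\\
\p_t(\rho v)+\dive(\rho v\otimes v)-\Delta v+\na\pi=0,\\
\dive v=0,\\
(\rho,v)|_{t=0}=(\rho_0,v_0),
\end{array}\right.
\end{equation}
where $\rho$ is the density, $v$ the velocity and $\pi$ the pressure. Three features of this system will matter. The density is carried by the flow of $v$, so that bounds $0<\rho_*\leq\rho_0\leq\rho^*$ persist. Regular solutions satisfy
\begin{equation}\label{energy}
\frac12\int_{\R^2}\rho|v|^2(t)\,dx+\int_0^t\|\na v\|_{L^2}^2\,dt'=\frac12\int_{\R^2}\rho_0|v_0|^2\,dx.
\end{equation}
Finally, the motion does not depend on how the fluid particles are labelled.

By a \emph{finite energy solution} on $[0,T]$ we mean a distributional solution of \eqref{INS} such that $\rho_*\leq\rho\leq\rho^*$, $v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and \eqref{energy} holds with $\leq$ for almost every $t$. The momentum equation is tested against divergence free fields.

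For global weak solutions we refer to Simon \cite{Simon} and Lions \cite{Lions}, and for strong solutions with a regular density to Ladyzhenskaya and Solonnikov \cite{LS}. Danchin and Mucha \cite{DM12,DM13} reached discontinuous densities by working in Lagrangian coordinates. Using time weights in the manner of Hoff \cite{Hoff}, Paicu, Zhang and Zhang \cite{PZZ} proved global well-posedness for $\rho_*\leq\rho_0\leq\rho^*$ and $v_0\in H^s$ with $s>0$. Uniqueness among weak solutions was obtained in \cite{CSV,HSWZ}.

Lions \cite{Lions} asked whether a patch of fluid keeps the regularity of its boundary. For two positive densities, Liao and Zhang proved that $W^{k+2,p}$ regularity persists, first for a small jump \cite{LZ1} and then for any jump \cite{LZ2}. They follow Chemin's method of striated regularity \cite{Chemin}. In \cite{LZ2} the equations are differentiated up to $k$ times along a tangent field and once along the flow, and weighted energy estimates are closed by induction on the number of derivatives. Boundaries of class $C^{1,\gamma}$ were then treated by Danchin and X.~Zhang \cite{DZ} under smallness conditions, and boundaries of class $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ by Gancedo and Garc\'ia-Ju\'arez \cite{GG} for any jump. See \cite{LL} for three dimensions, and \cite{DM19,SV} for low regularity patches surrounded by vacuum. As far as we know, the argument of \cite{LZ2} has remained the only one that covers every $k$ and every jump in the plane. Our aim is to replace it by a simpler one.

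As in \cite{LZ2}, a bounded domain $\Omega$ is \emph{of class $W^{k+2,p}$} if $\p\Omega=f^{-1}(0)$ for some $f\in W^{k+2,p}(\R^2)$ whose gradient does not vanish on $\p\Omega$. We call $f$ a defining function. For a divergence free $C^1$ field $X$ we write $\p_Xg=X\cdot\na g=\dive(gX)$. Throughout the paper,
\begin{equation}\label{indices}
k\geq1,\qquad 2<p<\infty,\qquad 1-2/p<s<1.
\end{equation}

\begin{thm}\label{main}
Let $\Omega_0$ be a bounded simply connected domain of class $W^{k+2,p}$ with defining function $f_0$, and let $X_0=\na^\perp f_0$. Let $\eta_1,\eta_2>0$ and assume that
\begin{equation}\label{data}
\rho_0=\eta_1\mathbf 1_{\Omega_0}+\eta_2\mathbf 1_{\Omega_0^c},\qquad \dive v_0=0,\qquad \p_{X_0}^\ell v_0\in H^s\quad\text{for }0\leq\ell\leq k.
\end{equation}
Then \eqref{INS} has a unique global finite energy solution. For every $t>0$ we have $\rho(t)=\eta_1\mathbf 1_{\Omega(t)}+\eta_2\mathbf 1_{\Omega(t)^c}$, where $\Omega(t)$ is a bounded simply connected domain of class $W^{k+2,p}$.
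\end{thm}

\begin{rmk}
This contains the main theorem of Liao and Zhang \cite[Theorem 1.1]{LZ2}. They assume that $\p_{X_0}^\ell v_0\in L^2\cap\dot B^{s_\ell}_{2,1}$ for certain exponents $1>s_0>\dots>s_k>0$, and that $2<p<\min\{4,2/(1-s_k)\}$. Then \eqref{indices} and \eqref{data} hold with $s=s_k$. Their proof also yields explicit bounds for Besov norms and for higher material derivatives. We neither need nor recover those bounds.
\end{rmk}

\begin{rmk}
Deducing regularity from a symmetry and from smooth dependence on the data is an old idea. It is the ``no loss, no gain'' argument of Ebin and Marsden \cite{EM} for the Euler equations, and the parameter trick of Angenent \cite{Ang} for parabolic equations. The latter has been applied to two-phase flows with surface tension, for instance in \cite{PS,AFM}. The Lagrangian fixed point is modelled on \cite{DM12}, and the time weights on \cite{Hoff,PZZ}. What we add is the use of this idea for striated regularity, together with a function space in which the contraction works for an arbitrary jump and for $H^s$ velocities. No result on \eqref{INS} is quoted in the proof.
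\end{rmk}

\section{Strategy and structure of the proof}

We prove a more general statement, in which the density need not be a patch. Assume that
\begin{equation}\label{gen}
0<\rho_*\leq\rho_0\leq\rho^*,\qquad v_0\in H^s,\qquad\dive v_0=0.
\end{equation}
Set $Y=L^\infty\times W^{2,p}\times H^s$. We call a triple $(\rho,v,X)$ of functions on $\R^2$ \emph{striated} if
\begin{equation}\label{striated}
\dive X=0\quad\text{and}\quad\bigl(\p_X^\ell\rho,\ \p_X^{\ell-1}X,\ \p_X^\ell v\bigr)\in Y\quad\text{for }1\leq\ell\leq k.
\end{equation}
If $\psi$ is the flow of a velocity field, it transports $X_0$ to $X(t)=(\p_{X_0}\psi(t))\circ\psi(t)^{-1}$.

\begin{thm}\label{general}
Under \eqref{gen}, the system \eqref{INS} has a unique global finite energy solution. Its flow $\psi(t)$ consists of area preserving $C^1$ diffeomorphisms, and $\rho(t)=\rho_0\circ\psi(t)^{-1}$. If $(\rho_0,v_0,X_0)$ is striated, then so is $(\rho(t),v(t),X(t))$ for every $t>0$.
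\end{thm}

We first show that this implies the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The flow of $X_0$ preserves $\p\Omega_0$, hence $\Omega_0$, so that $\p_{X_0}\rho_0=0$. Since $X_0\in W^{k+1,p}$ and $p>2$, we have $\p_{X_0}^{\ell-1}X_0\in W^{2,p}$ for $\ell\leq k$. Thus Theorem \ref{general} applies. The density has the stated form with $\Omega(t)=\psi(t,\Omega_0)$, which is bounded and simply connected.

Fix $t>0$ and write $X=X(t)$. The Jordan curve $\p\Omega_0$ is a periodic orbit $\gamma_0:\mathbb T\to\R^2$ of $X_0$. So $\gamma=\psi(t)\circ\gamma_0$ is an injective parametrization of $\p\Omega(t)$ with $\gamma'=X\circ\gamma\neq0$. By \eqref{striated} and $W^{2,p}\subset C^1$, we may differentiate $k$ more times:
\[
\gamma^{(k+1)}=(\p_X^kX)\circ\gamma,\qquad\text{where }\p_X^kX\in W^{1,p}(\R^2).
\]
The trace theorem gives $\gamma\in W^{k+2-1/p,p}(\mathbb T)$.

It remains to produce a defining function. By the inverse trace theorem, there is a map $\Theta(\tau,y)$ in $W^{k+2,p}(\mathbb T\times(-1,1);\R^2)$ with $\Theta=\gamma$ and $\p_y\Theta=(\gamma')^\perp$ at $y=0$. It is a diffeomorphism from a thin strip onto a neighbourhood $V$ of $\p\Omega(t)$, and $\Theta^{-1}\in W^{k+2,p}_{\rm loc}(V)$ by the chain rule. Let $\zeta$ be the second component of $\Theta^{-1}$, with the sign that makes it positive in $\Omega(t)$. If $\chi\in C_c^\infty(V;[0,1])$ equals $1$ near $\p\Omega(t)$, then
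$\chi\zeta+(1-\chi)(\mathbf 1_{\Omega(t)}-\mathbf 1_{\Omega(t)^c})e^{-|x|^2}$
is a defining function.
\end{proof}

The rest of this section sets up the proof of Theorem \ref{general}.

\smallskip
\noindent\textbf{Notation.} We write $L^q_T(B)$ for $L^q(0,T;B)$, and $a\lesssim b$ for $a\leq Cb$. Unless we say otherwise, $C$ depends only on $p,s,\rho_*,\rho^*$. The projectors $\QQ=\na\Delta^{-1}\dive$ and $\PP=I-\QQ$, like $\na^2\Delta^{-1}$, are bounded on $L^2$ and on $L^p$. We shall often use
\begin{align}
\|g\|_{L^q}&\lesssim\|g\|_{L^2}^{2/q}\|\na g\|_{L^2}^{1-2/q}&&(q=4\text{ or }p),\label{GN}\\
\|gh\|_{L^q}&\lesssim\|g\|_{L^p}\|h\|_{W^{1,q}}&&(q=2\text{ or }p).\label{prod}
\end{align}

By \eqref{indices} we can fix a number $a$, and with it $\theta$ and $c$, such that
\[
\frac{1-s}2<a<\frac1p,\qquad\theta=a-\frac{1-s}2>0,\qquad c=1+a-\frac1p<1.
\]
For functions on $(0,T)\times\R^2$ we define Banach spaces $G$, $F$ and $E=E_T$ by the norms
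\begin{align*}
\|f\|_G&=\|t^af\|_{L^2_T(L^2)}+\|t^{a+1}f_t\|_{L^2_T(L^2)},\\
\|f\|_F&=\|f\|_G+\|t^cf\|_{L^\infty_T(L^p)},\\
\|u\|_E&=\|(u_t,\ \na^2u,\ t^{-1/2}\na u,\ t^{-1/2}u)\|_F.
\end{align*}
Averaging over $[t/2,t]$ gives
\begin{equation}\label{sup}
\|f(t)\|_{L^2}\lesssim t^{-a-1/2}\|f\|_G.
\end{equation}
Consequently, uniformly in $T\leq1$ and $t\leq T$,
\begin{equation}\label{emb}
\begin{gathered}
\|(u,\na u)\|_F+\|t^{a+1/2}u_t\|_{L^2_T(H^1)}\lesssim\|u\|_E,\\
t^a\|u(t)\|_{H^1}+t^{a+1/2}\|u(t)\|_{H^2}+t^{1/2}\|u(t)\|_{L^\infty}+t^c\|u(t)\|_{W^{2,p}}\lesssim\|u\|_E.
\end{gathered}
\end{equation}
For $T>1$ the constants depend on $T$. Since $a<1/2$ and $c<1$, every $u\in E$ belongs to $W^{1,1}_T(L^2)\cap L^1_T(W^{2,p})$. In particular $u(0)$ is defined.

Let $\cD$ be the set of $C^1$ diffeomorphisms $\phi$ of $\R^2$ with $\det\na\phi=1$ and $\phi-\id\in W^{2,p}$. By the chain rule and \eqref{prod}, $\cD$ is a group, and $g\mapsto g\circ\phi$ is bounded on $W^{2,p}$, $H^1$, $H^2$ and $E$. By interpolation it is bounded on $H^s$. These bounds depend only on $\|\phi-\id\|_{W^{2,p}}$ when $T\leq1$.

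\begin{defi}
We call $(\rho,v)$ a \emph{strong solution} on $[0,T]$ if there is $u\in E_T$ with $u(0)=v_0$ such that $\psi(t)=\id+\int_0^tu\,dt'$ lies in $\cD$ for all $t$, and the functions
\[
\rho=\rho_0\circ\psi^{-1},\qquad v=u\circ\psi^{-1},\qquad\dot v=u_t\circ\psi^{-1}
\]
satisfy
\begin{equation}\label{euler}
\PP(\rho\dot v-\Delta v)=0,\qquad\dive v=0.
\end{equation}
\end{defi}

For a test function $\varphi$, change variables by $\psi(t)$ in $\int v\cdot\varphi$, $\int\rho\varphi$, $\int\rho v\cdot\varphi$ and $\int\rho|v|^2$, and differentiate in time. This shows that $\dot v=v_t+v\cdot\na v$, and that a strong solution satisfies \eqref{INS} and \eqref{energy}. By \eqref{emb},
\begin{equation}\label{reg}
v\in W^{1,1}_T(L^2)\cap L^2_T(H^1),\qquad\na v\in L^1_T(L^\infty),\qquad t^{a+1/2}\dot v\in L^2_T(H^1).
\end{equation}
Moreover $v\in L^\infty(H^2)$ and $v_t\in L^\infty(L^2)$ away from $t=0$.

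The following lemma translates striated regularity into the regularity of a curve. Its elementary proof is in the appendix. A curve in a Banach space is $C^{k-1,1}$ if it has $k-1$ derivatives and the last one is Lipschitz.

\begin{lem}\label{curve}
Let $X\in W^{2,p}$ be divergence free, with flow $(\phi_\tau)$. Then $\phi_\tau\in\cD$. Moreover, $(\rho,v,X)$ is striated if and only if
\[
\tau\longmapsto(\rho\circ\phi_\tau-\rho,\ \phi_\tau-\id,\ v\circ\phi_\tau-v)
\]
is a $C^{k-1,1}$ curve in $Y$ near $\tau=0$.
\end{lem}

Now suppose that the label $x$ denotes the particle initially at $\phi_\tau(x)$. The Lagrangian velocity becomes $u\circ\phi_\tau$, and the data become $(\rho_0\circ\phi_\tau,\phi_\tau-\id,v_0\circ\phi_\tau)$. If the solution is a smooth function of such data, then it is as regular in $\tau$ as they are. In Sections \ref{linear} and \ref{lagrange} we turn this observation into the next proposition. Note that its time of existence involves neither $X_0$ nor $k$.

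\begin{prop}\label{local}
For each $M>0$ there is $T(M)\in(0,1]$, depending only on $M,p,s,\rho_*,\rho^*$, with the following property. If \eqref{gen} holds and $\|v_0\|_{H^s}\leq M$, then there is a strong solution on $[0,T(M)]$. If $(\rho_0,v_0,X_0)$ is striated, then so is $(\rho(t),v(t),X(t))$ for $t\leq T(M)$.
\end{prop}

The passage to large times needs only two known facts, which we prove in Section \ref{energysec}.

\begin{prop}\label{apriori}
Let $(\rho,v)$ be a strong solution on $[0,T]$.
\begin{itemize}
\item[(1)] For $0<t_0\leq t\leq T$ we have $\|v(t)\|_{H^1}\leq C\|v(t_0)\|_{H^1}\exp(C\|v_0\|_{L^2}^4)$.
\item[(2)] Every finite energy solution on $[0,T]$ with the same data equals $(\rho,v)$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{general}]
Proposition \ref{local} gives a strong solution on some interval $[0,T_1]$. Let $M$ be the bound in Proposition \ref{apriori}(1) for $t_0=T_1/2$, and put $\delta=\frac12\min\{T_1,T(M)\}$.

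Suppose that a strong solution exists on $[0,T]$, with $T\geq T_1$. At the time $t_1=T-\delta$ we have $\|v(t_1)\|_{H^s}\leq M$. So Proposition \ref{local} gives a strong solution on $[t_1,T+\delta]$ issued from $(\rho(t_1),v(t_1))$, with Lagrangian velocity $\tilde u$. By Proposition \ref{apriori}(2), it agrees with the old one on $[t_1,T]$. Since the two intervals overlap, setting $u(t)=\tilde u(t)\circ\psi(t_1)$ for $t\geq t_1$ extends $u$ to an element of $E_{T+\delta}$. We obtain a strong solution on $[0,T+\delta]$. If the triple is striated up to time $T$, then it stays so up to $T+\delta$, because $X(t)$ is the transport of $X(t_1)$ by the new flow.

As $\delta$ is fixed, every time is reached in finitely many steps. Uniqueness is Proposition \ref{apriori}(2).
\end{proof}

\section{A time-weighted estimate for the linear Stokes system}\label{linear}

In Lagrangian coordinates the density does not depend on time. In this section we use this fact to solve the linear problem, with no assumption on $\rho_0$ beyond \eqref{gen}.

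\begin{prop}\label{stokes}
Let $T\leq1$, let $f\in F$, and let $z_0\in H^s$ be divergence free. The problem
\begin{equation}\label{lin}
\PP(\rho_0z_t)-\Delta z=\PP f,\qquad\dive z=0,\qquad z(0)=z_0
\end{equation}
has a unique solution $z=S(z_0,f)$ in $E$, and
\[
\|z\|_E\lesssim\Lambda:=T^\theta\|z_0\|_{H^s}+\|f\|_F.
\]
\end{prop}

\begin{proof}
Let $H$ be the space of divergence free $L^2$ fields, with the inner product $\langle z,w\rangle=\int\rho_0z\cdot w$ and the norm $|\cdot|$. By the Lax--Milgram lemma, $R:z\mapsto\PP(\rho_0z)$ is an isomorphism of $H$. The operator $\cL=-R^{-1}\Delta$, with domain $H\cap H^2$, is the nonnegative self-adjoint operator associated with the closed form $\int\na z:\na w$ on $H\cap H^1$. Thus
\[
|\cL^{1/2}z|=\|\na z\|_{L^2},\qquad|\cL z|\simeq\|\na^2z\|_{L^2},\qquad|\cL^{s/2}z|\lesssim\|z\|_{H^s},
\]
the last bound by interpolation. The problem \eqref{lin} reads
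\[
z_t+\cL z=h:=R^{-1}\PP f,\qquad z(0)=z_0,
\]
and $\|h\|_G\lesssim\|f\|_G$. Uniqueness follows by taking the inner product with $z$.

\smallskip
\noindent\emph{Step 1: the $L^2$ bounds.} We construct a solution such that
\begin{equation}\label{L2}
\|(z_t,\na^2z,t^{-1/2}\na z,t^{-1/2}z)\|_G+\|t^{a+1}\na z_t\|_{L^\infty_T(L^2)}\lesssim\Lambda.
\end{equation}
By linearity we may treat $z_0$ and $h$ separately. If $h=0$, then $z=e^{-t\cL}z_0$. The spectral theorem gives $|z(t)|\leq|z_0|$ and $|\cL^mz(t)|\lesssim t^{s/2-m}\|z_0\|_{H^s}$ for $m=\frac12,1,\frac32,2$. Hence each function whose $L^2_T(L^2)$ norm occurs in \eqref{L2} is $O(t^{\theta-1/2}\|z_0\|_{H^s})$ in $L^2$, and $t^{a+1}\na z_t$ is $O(t^\theta\|z_0\|_{H^s})$. This proves \eqref{L2}.

Now let $z_0=0$. In the variable $\log t$, the norm $\|h\|_G$ is equivalent to the $H^1$ norm of $t^{a+1/2}h$ on a half-line. By density we may therefore assume that $h\in C_c^\infty((0,T];D(\cL))$. Duhamel's formula then gives a solution which is smooth with values in $D(\cL)$ and vanishes near $t=0$. Taking the inner product of the equation with $t^{2a-1}z$, we get
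\[
\Bigl(\frac12-a\Bigr)\int_0^Tt^{2a-2}|z|^2\,dt+\int_0^Tt^{2a-1}\|\na z\|_{L^2}^2\,dt\leq\int_0^Tt^{2a-1}\langle h,z\rangle\,dt.
\]
Taking the square of the norm of both sides of the equation, we get for $T'\leq T$
\[
T'^{\,2a}\|\na z(T')\|_{L^2}^2+\int_0^{T'}t^{2a}\bigl(|z_t|^2+|\cL z|^2\bigr)dt=\int_0^{T'}\bigl(t^{2a}|h|^2+2a\,t^{2a-1}\|\na z\|_{L^2}^2\bigr)dt.
\]
Since $a<1/2$, these two relations and the Cauchy--Schwarz inequality yield
\begin{equation}\label{basic}
[z]:=\|t^a(z_t,\na^2z,t^{-1/2}\na z,t^{-1}z)\|_{L^2_T(L^2)}+\|t^a\na z\|_{L^\infty_T(L^2)}\lesssim\|t^ah\|_{L^2_T(L^2)}.
\end{equation}
The function $tz_t$ solves the same equation with right-hand side $z_t+th_t$. So \eqref{basic} also gives $[tz_t]\lesssim\|h\|_G$. The left-hand side of \eqref{L2} is at most $C([z]+[tz_t])$, which proves \eqref{L2}.

\smallskip
\noindent\emph{Step 2: the $L^p$ bounds.} Let $g$ be one of $z_t$, $t^{-1/2}\na z$, $t^{-1/2}z$. By \eqref{L2} and \eqref{sup},
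\[
\|g(t)\|_{L^2}\lesssim\Lambda t^{-a-1/2},\qquad\|\na g(t)\|_{L^2}\lesssim\Lambda t^{-a-1}.
\]
Then \eqref{GN} gives $\|g(t)\|_{L^p}\lesssim\Lambda t^{-c}$. Finally $\Delta z=\PP(\rho_0z_t-f)$, so that
\[
\|\na^2z(t)\|_{L^p}\lesssim\|z_t(t)\|_{L^p}+\|f(t)\|_{L^p}\lesssim\Lambda t^{-c}.\qedhere
\]
\end{proof}

\section{Propagation of the striated regularity for a short time}\label{lagrange}

This section proves Proposition \ref{local}. We assume that $T\leq1$. No constant depends on $T$.

\subsection{Product laws}
The coefficients of the Lagrangian system will be measured by
\[
\|m\|_\cM=\|m\|_{L^\infty_T(W^{1,p})}+\|tm_t\|_{L^\infty_T(W^{1,p})}.
\]
Since $W^{1,p}$ is an algebra, so is $\cM$. Since $c<1$, \eqref{emb} gives $\|\int_0^t\na u\,dt'\|_\cM\lesssim\|u\|_E$.

\begin{lem}\label{products}
We have
\[
\|mf\|_F\lesssim\|m\|_\cM\|f\|_F,\qquad\|\na m\otimes\na u\|_F\lesssim\|m\|_\cM\|u\|_E,\qquad\|u\otimes\na w\|_F\lesssim\|u\|_E\|w\|_E.
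\]
Moreover, $\|mf\|_F\leq\|m\|_{L^\infty}\|f\|_F$ if $m$ does not depend on time.
\end{lem}

\begin{proof}
The bounds for $mf$ follow from the Leibniz rule and $W^{1,p}\subset L^\infty$. The Leibniz rule and \eqref{prod} give $\|\na m\otimes\na u\|_F\lesssim\|m\|_\cM\|(\na u,\na^2u)\|_F$, and \eqref{emb} applies. For $u\otimes\na w$, we put $u$ in $L^\infty$ unless the time derivative falls on it, in which case we use \eqref{prod}:
\[
\|u\otimes\na w\|_F\lesssim\|t^{1/2}u\|_{L^\infty_T(L^\infty)}\|t^{-1/2}\na w\|_F+\|tu_t\|_{L^\infty_T(L^p)}\|t^a\na w\|_{L^2_T(H^1)}.
\]
We conclude by \eqref{emb} and $c<1$.
\end{proof}

\subsection{The Lagrangian system with arbitrary labels}
For $d=(\varrho,\xi,u_0)\in Y$ and $u\in E$, set
\[
\psi=\id+\xi+\int_0^tu\,dt',\qquad J=(\p_j\psi_i)_{i,j},\qquad A=\adj J,\qquad\Delta_Au=\sum_{i,j}\p_i\bigl((AA^{\sf T})_{ij}\p_ju\bigr).
\]
In two dimensions the adjugate $A$ is linear in $J$. Hence $J-I$ and $A-I$ are bounded linear functions of $(\xi,u)$ with values in $\cM$. The columns of $A$ are divergence free, so
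\begin{equation}\label{piola}
\dive(Au)=\tr(A\na u)=\p_t\det J.
\end{equation}
We consider the system
\begin{equation}\label{lag}
\PP\bigl[J^{\sf T}(\varrho u_t-\Delta_Au)\bigr]=0,\qquad\dive(Au)=0,\qquad\PP u(0)=\PP u_0.
\end{equation}
If $\psi(t)\in\cD$, then $A=J^{-1}$, and for $v=u\circ\psi^{-1}$ the chain rule gives
\[
(\dive v)\circ\psi=\dive(Au),\qquad(\Delta v)\circ\psi=\Delta_Au,\qquad J^{\sf T}\bigl((\na\pi)\circ\psi\bigr)=\na(\pi\circ\psi).
\]
The kernel of $\PP$ consists of the gradients. So in this case the first two equations in \eqref{lag} are equivalent to
\begin{equation}\label{back}
\PP\bigl[(\varrho u_t)\circ\psi^{-1}-\Delta(u\circ\psi^{-1})\bigr]=0,\qquad\dive(u\circ\psi^{-1})=0.
\end{equation}

To write \eqref{lag} as a fixed point problem, put
\[
g=\QQ\bigl((I-A)u\bigr),\qquad f=(\rho_0u_t-\Delta u)-J^{\sf T}(\varrho u_t-\Delta_Au).
\]
By the definition of $A$ and \eqref{piola},
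\[
g_t=\QQ\bigl((I-A)u_t-(\adj\na u)u\bigr),\qquad\na g=\na^2\Delta^{-1}\tr\bigl((I-A)\na u\bigr).
\]
Thus each term in $f$, $g_t$, $\na^2g$, $t^{-1/2}\na g$ and $t^{-1/2}g$ is a product covered by Lemma \ref{products}, possibly followed by $\na^2\Delta^{-1}$. It follows that $f\in F$ and $g\in E$ are finite sums of bounded multilinear expressions in $(\varrho-\rho_0,\xi,u)$. Each expression has degree at least two and contains $u$.

The first two equations in \eqref{lag} say that $\PP(\rho_0u_t-\Delta u)=\PP f$ and $\QQ u=g$. Writing $u=\PP u+g$ and using Proposition \ref{stokes}, we see that \eqref{lag} is equivalent to
\begin{equation}\label{fixed}
u=S(\PP u_0,0)+N(\varrho-\rho_0,\xi,u),\qquad\text{where }N=g+S(0,f-\rho_0g_t).
\end{equation}
Here $N$ is a continuous polynomial map with values in $E$, whose coefficients are bounded independently of $T$. It has no terms of degree less than two, and it vanishes for $u=0$.

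\subsection{Proof of Proposition \ref{local}}
\emph{Step 1: the solution is a smooth function of the data.} Choose $r\in(0,1]$, independent of $T$, such that
\[
\|D_uN\|_{E\to E}\leq\tfrac12\quad\text{and}\quad\|J-I\|_{L^\infty}\leq\tfrac12
\]
whenever $\|\varrho-\rho_0\|_{L^\infty}$, $\|\xi\|_{W^{2,p}}$ and $\|u\|_E$ are at most $r$. Let
\[
\cO=\bigl\{(\varrho,\xi,u_0)\in Y:\ \|\varrho-\rho_0\|_{L^\infty}<r,\ \|\xi\|_{W^{2,p}}<r,\ \|u_0\|_{H^s}<2M\bigr\}.
\]
Let $K\geq2$ bound the norm of $u\mapsto u\circ\phi$ on $E$ for all $\phi\in\cD$ with $\|\phi-\id\|_{W^{2,p}}\leq1$. By Proposition \ref{stokes}, we can fix $T=T(M)$ so small that $\|S(\PP u_0,0)\|_E\leq r/(2K)$ on $\cO$.

For $d\in\cO$, the right-hand side of \eqref{fixed} is then a $\frac12$-contraction of the ball $\|u\|_E\leq r$. So \eqref{lag} has exactly one solution $U(d)$ in this ball, and
\begin{equation}\label{small}
\|U(d)\|_E\leq r/K.
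\end{equation}
Since $I-D_uN$ is invertible, the implicit function theorem shows that $U:\cO\to E$ is $C^\infty$.

\smallskip
\noindent\emph{Step 2: existence.} From now on let $u=U(\rho_0,0,v_0)$ and $\psi=\id+\int_0^tu\,dt'$. By \eqref{piola} we have $\det J=1$. As $\|J-I\|_{L^\infty}\leq\frac12$, it follows that $\psi(t)\in\cD$. Since $A(0)=I$, the field $u(0)$ is divergence free, so $u(0)=v_0$. Finally \eqref{back} is \eqref{euler}. We have found a strong solution.

\smallskip
\noindent\emph{Step 3: relabelling.} Let $\phi\in\cD$ be such that $d_\phi=(\rho_0\circ\phi,\ \phi-\id,\ v_0\circ\phi)$ lies in $\cO$. We claim that
\begin{equation}\label{symmetry}
U(d_\phi)=u\circ\phi.
\end{equation}
Indeed, the map associated with $d_\phi$ and $u\circ\phi$ is $\phi+\int_0^tu\circ\phi\,dt'=\psi\circ\phi$. The equations \eqref{back} do not change when $\varrho$, $u$ and $\psi$ are all composed with $\phi$. So $u\circ\phi$ solves \eqref{lag} with data $d_\phi$. By \eqref{small} we have $\|u\circ\phi\|_E\leq r$, and \eqref{symmetry} follows from the uniqueness in Step 1.

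\smallskip
\noindent\emph{Step 4: striated regularity.} Let $(\rho_0,v_0,X_0)$ be striated, and let $(\phi_\tau)$ be the flow of $X_0$. By Lemma \ref{curve}, $\tau\mapsto d_{\phi_\tau}$ is a $C^{k-1,1}$ curve in $\cO$ for small $\tau$. Since $U$ is smooth, \eqref{symmetry} shows that
\[
\tau\longmapsto u\circ\phi_\tau\quad\text{is a $C^{k-1,1}$ curve in $E$ near $\tau=0$.}
\]
Fix $t\in(0,T]$ and write $\psi=\psi(t)$. By \eqref{emb}, the linear maps $w\mapsto w(t)$ and $w\mapsto\int_0^tw\,dt'$ are bounded from $E$ to $H^s$ and to $W^{2,p}$ respectively. Hence
\[
\tau\longmapsto\bigl(\rho_0\circ\phi_\tau-\rho_0,\ \psi\circ\phi_\tau-\psi,\ u(t)\circ\phi_\tau-u(t)\bigr)
\]
is $C^{k-1,1}$ in $Y$. Composition on the right with $\psi^{-1}$ is a bounded linear operator on $Y$. It turns this curve into
\[
\tau\longmapsto\bigl(\rho(t)\circ\tilde\phi_\tau-\rho(t),\ \tilde\phi_\tau-\id,\ v(t)\circ\tilde\phi_\tau-v(t)\bigr),\qquad\tilde\phi_\tau=\psi\circ\phi_\tau\circ\psi^{-1}.
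\]
Now $(\tilde\phi_\tau)$ is the flow of $X(t)$. The quotients $(\tilde\phi_\tau-\id)/\tau$ are bounded in $W^{2,p}$ and tend to $X(t)$ pointwise, so $X(t)\in W^{2,p}$. Also $\dive X(t)=0$, because $\tilde\phi_\tau$ preserves area. By Lemma \ref{curve}, $(\rho(t),v(t),X(t))$ is striated. \qed

\section{The energy estimate and uniqueness}\label{energysec}

We now prove Proposition \ref{apriori}. Part (1) is the classical two-dimensional estimate, see for instance \cite{PZZ}. For part (2) we follow the relative energy method of \cite{CSV}; see also \cite{HSWZ}. The proofs are included to keep the paper self-contained.

\subsection{The $H^1$ estimate}
For $t>0$, multiply $\Delta v=\PP(\rho v_t+\rho v\cdot\na v)$ by $v_t$. The same equation bounds $\|\na^2v\|_{L^2}$ by $C\|v_t\|_{L^2}+C\|v\cdot\na v\|_{L^2}$. With \eqref{GN} we obtain
\[
\frac d{dt}\|\na v\|_{L^2}^2+\frac1C\|\na^2v\|_{L^2}^2\lesssim\|v\cdot\na v\|_{L^2}^2\lesssim\|v\|_{L^2}\|\na v\|_{L^2}^2\|\na^2v\|_{L^2}.
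\]
Hence $\frac d{dt}\|\na v\|_{L^2}^2\lesssim\|v\|_{L^2}^2\|\na v\|_{L^2}^4$. Gronwall's lemma and \eqref{energy} give (1). \qed

\subsection{Uniqueness}
Here constants may depend on $v$ and $T$. Let $(\bar\rho,\bar v)$ be a finite energy solution with the same data, and set $w=\bar v-v$. As usual, we take $\bar\rho$ to be weak-$*$ continuous in time. We have $\bar v\in L^4_T(L^4)$ by \eqref{GN}, and $v$ satisfies \eqref{reg}. By density we may therefore test the momentum equation for $(\bar\rho,\bar v)$ with $v$, and the mass equation with $|v|^2/2$. For almost every $t$ this gives
\begin{align*}
\Bigl[\int\bar\rho\,\bar v\cdot v\Bigr]_0^t&=\int_0^t\!\!\int\bigl(\bar\rho\,\bar v\cdot(\dot v+w\cdot\na v)-\na\bar v:\na v\bigr),\\
\Bigl[\frac12\int\bar\rho|v|^2\Bigr]_0^t&=\int_0^t\!\!\int\bar\rho\,v\cdot(\dot v+w\cdot\na v).
\end{align*}
Also $\int(\rho\dot v\cdot w+\na v:\na w)=0$ by \eqref{euler}. Combining these identities with the energy inequality for $(\bar\rho,\bar v)$, we get
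\begin{equation}\label{relative}
\frac12\int\bar\rho|w|^2(t)+\int_0^t\|\na w\|_{L^2}^2\leq-\int_0^t\!\!\int\bigl(\bar\rho\,w\cdot(w\cdot\na v)+(\bar\rho-\rho)\,\dot v\cdot w\bigr).
\end{equation}

We estimate $\bar\rho-\rho$ by duality. Let $Z(t)=\|w\|_{L^\infty_t(L^2)}+\|w\|_{L^2_t(H^1)}$ and $1/p+1/p'=1$. Fix $t$ and $h\in C_c^\infty$. The function $\chi(t')=h\circ\psi(t)\circ\psi(t')^{-1}$ is transported by $v$, and $\int\rho_0\chi(0)=\int\rho(t)h$. Testing the mass equation for $\bar\rho$ with $\chi$, and then using \eqref{GN} and H\"older's inequality in time, we find
\begin{equation}\label{dual}
\Bigl|\int(\bar\rho-\rho)(t)\,h\Bigr|=\Bigl|\int_0^t\!\!\int\bar\rho\,w\cdot\na\chi\Bigr|\lesssim\|w\|_{L^1_t(L^p)}\|\na h\|_{L^{p'}}\lesssim t^{1/2+1/p}Z(t)\|\na h\|_{L^{p'}}.
\end{equation}
By density this holds for all $h\in L^1\cap W^{1,p'}$. We take $h=\dot v\cdot w$. Since $H^1\subset L^{2p/(p-2)}$, we have $\|\na h\|_{L^{p'}}\lesssim\|\dot v\|_{H^1}\|w\|_{H^1}$.

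The function $\beta(t)=t^{1/2+1/p}\|\dot v(t)\|_{H^1}$ lies in $L^2(0,T)$, by \eqref{reg} and $a<1/p$. Now \eqref{relative} yields
\[
Z(t)^2\lesssim\int_0^t(1+\|\na v\|_{L^\infty})Z^2\,dt'+Z(t)\Bigl(\int_0^t\beta^2Z^2\,dt'\Bigr)^{1/2}.
\]
Young's inequality and Gronwall's lemma give $Z=0$. Then $\bar\rho=\rho$ by \eqref{dual}. \qed

\appendix
\section{Proof of Lemma \ref{curve}}

For smooth $X$, differentiate $\p_\tau\phi_\tau=X\circ\phi_\tau$ up to twice in $x$ and apply Gronwall's lemma. This bounds $\|\na\phi_\tau\|_{L^\infty}$, and then $\|\phi_\tau-\id\|_{W^{2,p}}$, in terms of $|\tau|$ and $\|X\|_{W^{2,p}}$. By mollification the bounds hold for every divergence free $X\in W^{2,p}$. So $\phi_\tau\in\cD$, and composition with $\phi_\tau$ is bounded on $L^\infty$, $W^{2,p}$ and $H^s$, uniformly for $|\tau|\leq1$.

Let $B$ be one of these three spaces. Its closed balls are closed under convergence of distributions. We claim that, for $g\in L^1_{\rm loc}$,
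\[
\p_X^\ell g\in B\ \text{ for }1\leq\ell\leq k\quad\Longleftrightarrow\quad\tau\mapsto g\circ\phi_\tau-g\ \text{ is }C^{k-1,1}\text{ in $B$ near }0.
\]
The lemma follows by taking $g=\rho$, $\id$ and $v$, since $\p_X^\ell\id=\p_X^{\ell-1}X$.

For a test function $\varphi$ we have
\[
\frac d{d\tau}\int(g\circ\phi_\tau)\varphi=\frac d{d\tau}\int g\,(\varphi\circ\phi_{-\tau})=-\int g\,\p_X(\varphi\circ\phi_{-\tau}).
\]
Thus $(g\circ\phi_\tau-g)/\tau$ tends to $\p_Xg$ in distributions as $\tau\to0$. If the curve is Lipschitz in $B$, it follows that $\p_Xg\in B$. Conversely, if $\p_Xg\in B$, the same formula gives
\[
g\circ\phi_\tau-g\circ\phi_{\tau'}=\int_{\tau'}^\tau(\p_Xg)\circ\phi_\sigma\,d\sigma
\]
in distributions, so the curve is Lipschitz in $B$. This is the claim for $k=1$. For $k\geq2$, the last formula shows that the curve is $C^{k-1,1}$ if and only if $\p_Xg\in B$ and $\sigma\mapsto(\p_Xg)\circ\phi_\sigma$ is $C^{k-2,1}$. We conclude by induction on $k$. \qed

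\begin{thebibliography}{99}

\bibitem{AFM} H. Abels, J. Fischer and M. Moser, Approximation of classical two-phase flows of viscous incompressible fluids by a Navier--Stokes/Allen--Cahn system, arXiv:2311.02997.

\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.

\bibitem{Chemin} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 517--542.

\bibitem{CSV} T. Crin-Barat, S. \v Skondri\'c and A. Violini, Relative energy method for weak-strong uniqueness of the inhomogeneous Navier--Stokes equations, arXiv:2404.12858.

\bibitem{DM12} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, \emph{Comm. Pure Appl. Math.} 65 (2012), 1458--1480.

\bibitem{DM13} R. Danchin and P. B. Mucha, Incompressible flows with piecewise constant density, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 991--1023.

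\bibitem{DM19} R. Danchin and P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, \emph{Comm. Pure Appl. Math.} 72 (2019), 1351--1385.

\bibitem{DZ} R. Danchin and X. Zhang, On the persistence of H\"older regular patches of density for the inhomogeneous Navier--Stokes equations, \emph{J. \'Ec. polytech. Math.} 4 (2017), 781--811.

\bibitem{EM} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} 92 (1970), 102--163.

\bibitem{GG} F. Gancedo and E. Garc\'ia-Ju\'arez, Global regularity of 2D density patches for inhomogeneous Navier--Stokes, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 339--360.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995), 215--254.

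\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids, \emph{J. Soviet Math.} 9 (1978), 697--749.

\bibitem{LL} X. Liao and Y. Liu, Global regularity of three dimensional density patch for inhomogeneous incompressible viscous flow, arXiv:1606.05395.

\bibitem{LZ1} X. Liao and P. Zhang, On the global regularity of the two-dimensional density patch for inhomogeneous incompressible viscous flow, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 937--981.

\bibitem{LZ2} X. Liao and P. Zhang, Global regularities of two-dimensional density patch for inhomogeneous incompressible viscous flow with general density, arXiv:1604.07922. See also the low regularity case in \emph{Comm. Pure Appl. Math.} 72 (2019), 835--884, and the high regularity case in \emph{Anal. Theory Appl.} 35 (2019), 163--191.

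\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, Global unique solvability of inhomogeneous Navier--Stokes equations with bounded density, \emph{Comm. Partial Differential Equations} 38 (2013), 1208--1234.

\bibitem{PS} J. Pr\"uss and G. Simonett, On the two-phase Navier--Stokes equations with surface tension, \emph{Interfaces Free Bound.} 12 (2010), 311--345.

\bibitem{Simon} J. Simon, Nonhomogeneous viscous incompressible fluids: existence of velocity, density, and pressure, \emph{SIAM J. Math. Anal.} 21 (1990), 1093--1117.

\bibitem{SV} S. \v Skondri\'c and A. Violini, On Lions' density patch problem at a critical level of regularity, arXiv:2604.16017.

\end{thebibliography}
\end{document}
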